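# Hopf invariant from torsion alone: area formulas and the lines they require

Claude

*Autonomous unpublished manuscript*

**Abstract:** Balakrishnan, Dandoloff and Saxena regard a unit vector field as the tangent to families of space curves. They express its three-dimensional winding and linking numbers through the torsions of these curves and a twist angle, which they find to be indispensable. We show that the twist can be removed. Every straight line in physical space carries a space curve, and the Hopf invariant is a mean signed area of closed plane curves built from the total torsions of these space curves. For periodic fields the mean becomes a sum. We then find exactly which sets of line directions determine the invariant. For fields that are uniform outside a ball, infinitely many directions must lie outside every plane. For periodic fields, two must lie in every rational plane. If the quartic energy of a periodic field is at most $E$, closed lines of length up to $E/16\pi^3$ suffice, and this linear growth is optimal. As an application we treat the standard hopfion, whose plane curves are cardioids.

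## 1 Introduction

The charges of skyrmions and hopfions are integers that survive every smooth deformation of the underlying field. It is natural to ask which geometric measurements reveal these integers, and how many measurements are needed. We answer both questions when the quantity measured is the total torsion of a space curve.

### 1.1 Gauss–Bonnet and Crofton relationships

The Gauss–Bonnet theorem obtains a global quantity by integrating a local one. Crofton's formula is a relationship of a second kind, in which a global quantity is an average of data attached to straight lines.

Balakrishnan, Dandoloff and Saxena [1], building on [2], sought relationships of the first kind for winding and linking numbers. In three dimensions their integrand is $\boldsymbol\tau_T\cdot(\nabla\times\boldsymbol\tau_T)$. Here $\boldsymbol\tau_T$ consists of the torsions along the three coordinate directions plus the gradient of a twist angle $\Psi$. The shapes of the curves do not supply $\Psi$. For the linking number it is read off from a vector potential, which must be found first.

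We obtain a relationship of the second kind, which contains neither a twist nor a potential.

Other geometric descriptions use the lines on which a natural frame becomes singular, namely umbilic lines [3] or zeros of the bend [4]. For two-band insulators with an $n$-fold rotation axis, Berry–Zak phases fix the Hopf invariant modulo $n$ [5]. Our results give the full integer and assume no symmetry.

### 1.2 Winding number and linking number of a unit vector field

Let $\mathbf t$ be a smooth unit vector field. Its emergent magnetic field $\mathbf B$ is defined by
$$\mathbf B\cdot(\mathbf u\times\mathbf v)=\mathbf t\cdot(\partial_{\mathbf u}\mathbf t\times\partial_{\mathbf v}\mathbf t).\tag{1}$$
On a compactified plane with coordinates $(y,z)$, the winding number is $W_2=\frac1{4\pi}\iint B_1\,dy\,dz$. In three dimensions we consider two boundary conditions.

- In the *homogeneous* case, $\mathbf t$ extends smoothly to $S^3=\mathbb R^3\cup\{\infty\}$. We call it *localized* if it is constant outside a ball.
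- In the *periodic* case, $\mathbf t$ is defined on $T^3=\mathbb R^3/\mathbb Z^3$, and $\mathbf B$ has zero flux through the three coordinate tori.

In both cases $\mathbf B=\nabla\times\mathbf A$ with $\mathbf A$ smooth on the compact manifold. The linking number, or Hopf invariant, is Whitehead's integral [6]
$$H=\frac1{16\pi^2}\int\mathbf A\cdot\mathbf B\,d^3r .\tag{2}$$
With $\mathbf B$ as in Eq. (1), this prefactor gives $H=1$ for the Hopf map. It is half the one printed in [1]. We also write $A$ for the 1-form $\mathbf A\cdot d\mathbf r$ and put $F=dA$.

### 1.3 Methodology: Total torsion along straight lines

As in [1], we take the restriction of $\mathbf t$ to a line to be the tangent of a space curve. We allow lines of every direction, and keep one number for each line, the total torsion.

This number is a line integral of $\mathbf A$, which brings in the methods of tomography [7]. It is known that the line integrals of a vector field determine its curl, both in $\mathbb R^3$, where lines parallel to two planes suffice [8], and on the torus [9]. For compactly supported scalar functions, any infinite set of directions suffices and no finite set does [10].

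These linear results do not decide which data are needed for $H$. It is a single integer, and fields of the form (1) do not make up a linear space. Our lower bounds therefore require explicit pairs of unit vector fields. Our area formulas are Parseval identities, and the periodic one regroups the Fourier series for $H$ found, for example, in [11]. To our knowledge, Results 1–5 below are new.

## 2 Determination of topological invariants from total torsion

### 2.1 One-dimensional manifold

Let $\mathbf t(s)$ be a smooth closed curve on $S^2$, and let $\mathbf R=\int\mathbf t\,ds$ be its space curve. The curvature of $\mathbf R$ is $\kappa=|\mathbf t_s|$, and its torsion is $\tau=\mathbf t\cdot(\mathbf t_s\times\mathbf t_{ss})/\kappa^2$. The form $\tau\,ds$ is unchanged by an increasing reparametrization.

Choose a periodic orthonormal pair $\mathbf N_1$, $\mathbf N_2=\mathbf t\times\mathbf N_1$ perpendicular to $\mathbf t$. Where $\kappa>0$, write the principal normal as $\mathbf n=\cos\beta\,\mathbf N_1+\sin\beta\,\mathbf N_2$. Then
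$$\tau=(\mathbf t\times\mathbf n)\cdot\mathbf n_s=\beta_s+\mathbf N_2\cdot\partial_s\mathbf N_1 .\tag{3}$$
If $\kappa>0$ everywhere, we recover the classical relation [1,2] between total torsion and anholonomy:
$$\mathcal T:=\oint\tau\,ds=\oint\mathbf N_2\cdot d\mathbf N_1\pmod{2\pi}.\tag{4}$$

The right side is independent of the frame modulo $2\pi$, and is continuous in $\mathbf t$ in the $C^1$ topology. Curves with $\kappa>0$ are $C^1$-dense. Hence the total torsion has a unique continuous extension to all closed curves, which we also call $\mathcal T$.

Suppose that all zeros of $\kappa$ have finite order. Near such a zero, $\mathbf t_s=(s-s_0)^j\mathbf u(s)$ with $\mathbf u(s_0)\ne0$. Both $\tau$ and $\beta$ modulo $\pi$ then continue smoothly, and the ordinary integral $\oint\tau\,ds$ equals $\mathcal T$ modulo $\pi$. This is enough for our formulas, which use only variations of $\mathcal T$.

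### 2.2 Two-dimensional manifold

Let $\mathbf t$ depend on a second variable $p$. Differentiating the orthonormality relations gives
$$\partial_p(\mathbf N_2\cdot\partial_s\mathbf N_1)-\partial_s(\mathbf N_2\cdot\partial_p\mathbf N_1)=-\mathbf t\cdot(\mathbf t_p\times\mathbf t_s).\tag{5}$$
Integration over $s$ yields
$$\partial_p\mathcal T=-\oint\mathbf t\cdot(\mathbf t_p\times\mathbf t_s)\,ds .\tag{6}$$
Taking $s=y$ and $p=z$, we find
$$W_2=\frac1{4\pi}\int\partial_z\mathcal T\,dz .\tag{7}$$
This is the familiar winding of a geometric phase. It shows that lines of a single direction determine $W_2$.

Note that $\beta$ depends on the direction of the line. For the torsions $\tau_2,\tau_3$ along $y$ and $z$, Eqs. (3) and (5) give
$$\partial_y\tau_3-\partial_z\tau_2=-B_1+\partial_y\partial_z(\beta_3-\beta_2).$$
The last term is absent from the local identity in [1], which we do not use.

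### 2.3 Three-dimensional manifold

In the homogeneous case every line closes smoothly through $\infty$. In the periodic case we use the closed lines $\mathbf r+s\mathbf e$, $0\le s\le1$, where $\mathbf e\in\mathbb Z^3$ is primitive, meaning that its components have no common factor.

For real-analytic fields on $S^3$ or $T^3$, every line has either $\kappa\equiv0$ and $\mathcal T=0$, or only zeros of finite order. So $\mathcal T$ is given by the ordinary integral of the torsion, modulo $\pi$.

For generic smooth fields, $\kappa>0$ along almost every line. Indeed, on $S^3$, jet transversality shows that $d\mathbf t$ generically has rank 2 at $\infty$ and everywhere off a curve. A line with a zero of $\kappa$ then meets that curve or is tangent somewhere to the one-dimensional kernel of $d\mathbf t$. Such lines depend on at most three parameters out of four. On $T^3$, for each of the countably many $\mathbf e$, the vector $\partial_{\mathbf e}\mathbf t$ generically vanishes only on a curve. For all other fields and lines, we use the continuous extension of Sec. 2.1.

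Under either boundary condition, the bundle of planes perpendicular to $\mathbf t$ has zero Euler class, so the frame $(\mathbf N_1,\mathbf N_2)$ exists globally. By Eq. (5), $A=-\mathbf N_2\cdot d\mathbf N_1$ is a potential for $\mathbf B$, and on every closed path
$$\mathcal T=-\oint A\pmod{2\pi}.\tag{8}$$
Two potentials differ by a closed form. Thus Eq. (8) holds for every potential on $S^3$. On $T^3$ it holds for every potential that satisfies it on the three coordinate axes.

#### 2.3.1 Winding number $W_3$

Write a map to $S^3$ as a unit spinor $Z$, and put $\mathbf t=Z^\dagger\boldsymbol\sigma Z$. Then $A=2\,\mathrm{Im}\,Z^\dagger dZ$ is a potential, and $A\wedge dA$ is eight times the pulled-back volume form of $S^3$. That sphere has volume $2\pi^2$, so Eq. (2) gives the standard identity
$$W_3(Z)=H(\mathbf t).\tag{9}$$
The phase of $Z$, which carries the twist in [1], does not affect $\mathbf t$. It therefore suffices to study $H$.

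#### 2.3.2 Linking number: homogeneous boundary condition

Let $(\mathbf e_1,\mathbf e_2,\boldsymbol\nu)$ be a right-handed orthonormal triad. For $j=1,2$, the plane $\boldsymbol\nu\cdot\mathbf r=p$ is ruled by the lines
$$s\mapsto p\,\boldsymbol\nu+q\,\boldsymbol\nu\times\mathbf e_j+s\,\mathbf e_j .$$
Denote their total torsions by $\mathcal T_j(p,q)$, and define
$$X_j(p)=\int\partial_p\mathcal T_j\,dq,\qquad S(\boldsymbol\nu)=\frac12\int\left(X_1X_2'-X_2X_1'\right)dp .\tag{10}$$

Let $\mathbf P(p)$ be the integral of $\mathbf B$ over the plane. Equations (1) and (6) give $\partial_p\mathcal T_j=-\int\mathbf B\cdot(\boldsymbol\nu\times\mathbf e_j)\,ds$. Hence $X_1=-\mathbf P\cdot\mathbf e_2$ and $X_2=\mathbf P\cdot\mathbf e_1$, so that
$$S(\boldsymbol\nu)=\frac12\int\boldsymbol\nu\cdot(\mathbf P\times\mathbf P')\,dp .\tag{11}$$
In particular, $S$ does not depend on the choice of $\mathbf e_1,\mathbf e_2$.

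Smoothness at $\infty$ implies $\mathbf A=O(r^{-2})$, $\mathbf B=O(r^{-4})$ and $\nabla\mathbf B=O(r^{-5})$. Thus $\mathbf P=O(|p|^{-2})$ and $\mathbf P'=O(|p|^{-3})$. The plane curve $p\mapsto(X_1,X_2)$ begins and ends at the origin, and $S$ is its signed area.

Put $\hat{\mathbf B}(\mathbf k)=\int\mathbf B\,e^{-i\mathbf k\cdot\mathbf r}d^3r$. The part of $\hat{\mathbf A}$ perpendicular to $\mathbf k$ is $i\mathbf k\times\hat{\mathbf B}/|\mathbf k|^2$. Since $\mathbf A$ and $\mathbf B$ are square integrable, Parseval's identity gives
$$\int\mathbf A\cdot\mathbf B\,d^3r=-\frac1{(2\pi)^3}\int\frac{i\mathbf k\cdot(\hat{\mathbf B}^*\times\hat{\mathbf B})}{|\mathbf k|^2}\,d^3k .$$
Set $\mathbf k=\omega\boldsymbol\nu$ with $\omega\in\mathbb R$, so that $d^3k=\frac12\omega^2d\omega\,d\boldsymbol\nu$. The function $\omega\mapsto\hat{\mathbf B}(\omega\boldsymbol\nu)$ is the Fourier transform of $\mathbf P$. Applying Parseval's identity again, now in $\omega$, we get
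$$\int\mathbf A\cdot\mathbf B\,d^3r=-\frac1{8\pi^2}\int_{S^2}d\boldsymbol\nu\int\boldsymbol\nu\cdot(\mathbf P\times\mathbf P')\,dp .$$
Together with Eqs. (2) and (11), this proves the following.

**Result 1.** *For every smooth $\mathbf t:S^3\to S^2$,*
$$H=-\frac1{64\pi^4}\int_{S^2}S(\boldsymbol\nu)\,d\boldsymbol\nu ,\tag{12}$$
*where $S$ is obtained from total torsions alone by Eq. (10). By Eq. (9), the same formula gives $W_3$.*

#### 2.3.3 Linking number: periodic boundary condition

Let $\mathbf m\in\mathbb Z^3$ be primitive. Take any two nonparallel primitive vectors $\mathbf e_1,\mathbf e_2$ perpendicular to it, and write $\mathbf e_1\times\mathbf e_2=\mu\mathbf m$. By Eq. (8), the total torsion of the line through $\mathbf r$ with direction $\mathbf e_j$ has a continuous real branch on $T^3$, unique up to a constant.

Let $Y_j(p)$ be the average of this branch over the torus $\mathbf m\cdot\mathbf r=p\pmod 1$. Define
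$$S(\mathbf m)=\frac1{2\mu}\int_0^1\left(Y_1Y_2'-Y_2Y_1'\right)dp .\tag{13}$$

Expand $\mathbf A=\sum\hat{\mathbf A}(\mathbf k)e^{2\pi i\mathbf k\cdot\mathbf r}$. Up to a constant,
$$Y_j(p)=-\sum_{\ell\in\mathbb Z}\mathbf e_j\cdot\hat{\mathbf A}(\ell\mathbf m)\,e^{2\pi i\ell p}.$$
Inserting this in Eq. (13), and using $\hat{\mathbf B}=2\pi i\mathbf k\times\hat{\mathbf A}$, we obtain
$$S(\mathbf m)=\frac12\sum_{\mathbf k\in\mathbb Z\mathbf m}2\pi i\,\mathbf k\cdot(\hat{\mathbf A}^*\times\hat{\mathbf A})=-\frac12\sum_{\mathbf k\in\mathbb Z\mathbf m}\hat{\mathbf A}^*\cdot\hat{\mathbf B}.$$

Every nonzero $\mathbf k$ is a multiple of exactly one pair $\pm\mathbf m$. Moreover, $|\hat{\mathbf A}^*\cdot\hat{\mathbf B}|\le|\hat{\mathbf B}|^2/(2\pi|\mathbf k|)$. Summing over $\mathbf m$ gives the next result.

**Result 2.** *For every periodic field, $S(\mathbf m)$ is independent of the choice of $\mathbf e_1,\mathbf e_2$, and*
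$$H=-\frac1{8\pi^2}\sum_{\pm\mathbf m}S(\mathbf m),\tag{14}$$
*with one term for each pair $\pm\mathbf m$. The series converges absolutely. If $\int|\mathbf B|^2d^3r\le E$ with $E>0$, the terms with $|\mathbf m|>K$ contribute less than $E/(32\pi^3K)$ in absolute value.*

#### 2.3.4 Directions required for localized fields

We identify opposite directions. A set $D$ of directions is said to *determine $H$* in a class of fields if two fields of the class have the same $H$ whenever their total torsions agree on all lines with directions in $D$.

**Sufficient sets.** Suppose that infinitely many members of $D$ lie outside every plane through the origin. Take two localized fields with the same data, and let $\mathbf C$ be the difference of their magnetic fields. It has compact support, so $\hat{\mathbf C}$ is an entire function.

By Eq. (6), for $\mathbf e\in D$ the integral of $\mathbf e\times\mathbf C$ vanishes along every line parallel to $\mathbf e$. Hence $\hat{\mathbf C}(\mathbf k)$ is parallel to $\mathbf e$ whenever $\mathbf k\perp\mathbf e$. For distinct $\mathbf e,\mathbf e'\in D$, it follows that $\hat{\mathbf C}$ vanishes on the line spanned by $\mathbf e\times\mathbf e'$.

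Call $\mathbf e\in D$ *good* if it spans infinitely many different planes with the other members of $D$. For a good $\mathbf e$, each homogeneous Taylor term of $\hat{\mathbf C}$ vanishes on infinitely many lines through the origin in the plane $\mathbf e^\perp$. It therefore vanishes on that whole plane.

There are infinitely many good directions. This is clear if all members of $D$ are good. Otherwise $D$ lies in finitely many planes, and one of them contains infinitely many members. Every member outside that plane is good, and there are infinitely many such members by hypothesis.

Each Taylor term of $\hat{\mathbf C}$ thus vanishes on infinitely many planes, and is zero. So $\mathbf C=0$, and the two fields have the same $H$.

**Insufficient sets.** Now suppose that $D$ consists of horizontal directions and finitely many others. Let $\Theta,\Phi$ be the polar angles of $\mathbf t$, so that $F=\sin\Theta\,d\Theta\wedge d\Phi$.

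Start with a field that equals $\hat{\mathbf z}$ outside a closed tube and carries a skyrmion across the tube. Arrange that the tube meets the layer $0\le z\le1$ in two vertical cylinders, in which the field is independent of $z$. Let $d=\pm1$ be the winding number on a horizontal section of the first cylinder.

In that cylinder only, replace $\Phi$ by $\Phi+\chi(z)$, where $\chi$ rises smoothly from $0$ to $2\pi$ inside the layer. A potential for the new field is $A+a$, with $a=(1-\cos\Theta)\chi'(z)\,dz$ in the cylinder and $a=0$ elsewhere. By Eq. (8), no horizontal line changes its total torsion. On the other hand, $a\wedge da=0$, and so
$$\Delta H=\frac{2}{16\pi^2}\int a\wedge F=\frac{2\cdot2\pi\cdot4\pi d}{16\pi^2}=d .\tag{15}$$

We remove the other directions one at a time, adapting the idea of switching components from tomography. Given a direction $\mathbf e$ and a field $\mathbf t$, add a copy translated by $\lambda\mathbf e$, with $\Phi$ replaced by $-\Phi$. Take $\lambda$ so large that the two copies lie in disjoint balls. The potential of $\mathbf t$ can be chosen to be supported in its ball, and the copy has the opposite potential, translated. The combined field therefore has
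$$\mathcal T_{\rm new}(L)=\mathcal T(L)-\mathcal T(L-\lambda\mathbf e),\qquad H_{\rm new}=2H .$$

Apply this operation, with the same $\lambda$, to both fields of our pair. Their total torsions now vanish in direction $\mathbf e$, and still agree in every direction in which they agreed before. The difference of their Hopf invariants doubles. After finitely many steps the data agree on all of $D$, while the invariants differ.

**Result 3.** *A set $D$ determines $H$ among localized fields if and only if infinitely many of its directions lie outside every plane through the origin.*

Thus a suitable sequence of directions inside an arbitrarily narrow cone suffices. A whole plane of directions, with any finite number of others, does not.

#### 2.3.5 Directions required for periodic fields

If every rational plane $\mathbf m^\perp$ contains two directions of $D$, then Eq. (14) computes $H$. Suppose instead that some rational plane contains at most one. A change of coordinates in $SL_3(\mathbb Z)$ preserves closed lines, total torsions and $H$. We may therefore assume that $D$ contains no horizontal direction other than $\hat{\mathbf x}$.

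Let $\Theta(z)$ be smooth with period $1/2$, equal to $0$ near $z=0$ and to $\pi$ near $z=1/4$. The planes $z\in\frac14\mathbb Z$ divide $T^3$ into four layers. Define two fields with this $\Theta$ and the following azimuths in successive layers:
$$\begin{aligned}\mathbf t:&\quad\Phi=2\pi(x+y),\quad2\pi y,\quad-2\pi(x+y),\quad-2\pi y;\\ \tilde{\mathbf t}:&\quad\Phi=2\pi x,\quad0,\quad-2\pi x,\quad0 .\end{aligned}\tag{16}$$
Both are smooth, because $\Phi$ jumps only where the field sits at a pole. They have potentials
$$A=f(z)\,dx+g(z)\,dy,\qquad\tilde A=f(z)\,dx .$$
Here $f(0)=g(0)=0$, and $(f',g')=-2\pi(\cos\Theta)'\,(a,b)$ in a layer where $\mathbf t$ has $\Phi=2\pi(ax+by)$.

The point $(f,g)/4\pi$ goes once around the parallelogram with successive vertices $(0,0)$, $(1,1)$, $(1,0)$, $(0,-1)$. Its signed area is $-1$, so
$$H(\mathbf t)=\frac1{16\pi^2}\int_0^1(gf'-fg')\,dz=2,\qquad H(\tilde{\mathbf t})=0 .$$
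Also, $g=2\pi(1-\cos\Theta)$ on $[0,\frac12]$, and $g(z+\frac12)=-g(z)$.

On the three coordinate axes both fields are constant or move in a fixed plane, so $\mathcal T=0$ there. Both potentials also integrate to zero on the axes. Hence Eq. (8) holds for $A$ and $\tilde A$, and the total torsions differ by $\oint g\,dy$.

This integral vanishes for $\mathbf e=\hat{\mathbf x}$. It also vanishes whenever $e_z\ne0$, because $g$ has mean zero. The two fields therefore have the same data on $D$.

**Result 4.** *A set $D$ of rational directions determines $H$ among periodic fields if and only if every rational plane through the origin contains at least two of its directions.*

#### 2.3.6 Length of the lines required at bounded energy

The quantity $\int|\mathbf B|^2d^3r$ is the quartic term of the Faddeev–Skyrme energy. Let $\Lambda(E)$ be the least $\Lambda$ such that the closed lines of length at most $\Lambda$ determine $H$ among periodic fields with $\int|\mathbf B|^2d^3r\le E$.

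**Upper bound.** The vectors $\mathbf m\times\hat{\mathbf x}$, $\mathbf m\times\hat{\mathbf y}$, $\mathbf m\times\hat{\mathbf z}$ span $\mathbf m^\perp$ and have length at most $|\mathbf m|$. So the terms of Eq. (14) with $|\mathbf m|\le K$ need only lines of length at most $K$. For $K=E/16\pi^3$, the remainder is smaller than $1/2$ by Result 2. Rounding the partial sum then gives $H$.

**Lower bound.** We corrugate the pair (16), in the spirit of convex integration, so that short lines can no longer tell its members apart. Let $M$ be a large power of 2, and put $\varepsilon=M^{-1/2}$. All implied constants below are independent of $M$.

Choose $\cos\Theta$ to be the triangle wave of slope $\pm8$, flattened within distance $\varepsilon$ of $\frac14\mathbb Z$. Near $z=0$, for example, take $1-\cos\Theta=8|z|\,h(|z|/\varepsilon)^2$, where $h$ is a fixed smooth cutoff that is $0$ near $0$ and $1$ from $1$ onwards. Then $\Theta$ is smooth, $f'$ and $g'$ are $O(1)$, and $g'=\pm16\pi$ outside the flattened zones.

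Let a bar denote the average over $\eta\in[0,1]$, and set
$$G(z,\eta)=g(z+2\varepsilon\sin2\pi\eta),\qquad V(z)=\overline{(G-\bar G)^2}.$$
The window $[z-2\varepsilon,z+2\varepsilon]$ contains an interval of length $\varepsilon$ on which $g$ is linear with slope $\pm16\pi$. The argument of $g$ is distributed over the window with density at least $1/(2\pi\varepsilon)$. Hence
$$V\ge\frac1{2\pi\varepsilon}\cdot\frac{(16\pi)^2\varepsilon^3}{12}=\frac{32\pi}{3}\,\varepsilon^2 .$$
We can therefore define the smooth function
$$\rho(z,\eta)=1-\frac{\bar G\,(G-\bar G)}{V},\qquad\text{which satisfies}\qquad\bar\rho=1,\quad\overline{G\rho}=0 .\tag{17}$$
We have $G-\bar G=O(\varepsilon)$, $\partial_zG=O(1)$ and $V'=O(\varepsilon)$. It follows that $\rho=O(\varepsilon^{-1})$ and $\partial_z\rho=O(\varepsilon^{-2})$. Under $z\to z+\frac12$, the function $G$ changes sign and $\rho$ is unchanged.

Define a map $\varphi(x,y,z)=(x,y_*,z_*)$ of $T^3$ by
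$$y_*=\int_0^y\rho(z,Mu)\,du,\qquad z_*=z+2\varepsilon\sin2\pi My .$$
Since $\bar\rho=1$, the differences $y_*-y$ and $z_*-z$ are periodic. So $\varphi$ is smooth and homotopic to the identity, although it need not be invertible. The fields $\mathbf t\circ\varphi$ and $\tilde{\mathbf t}\circ\varphi$ have Hopf invariants $2$ and $0$.

The 2-form of the first field is
$$F=f'(z_*)\,dz_*\wedge dx+g'(z_*)\,dz_*\wedge dy_* ,$$
and that of the second is the first term alone. The derivatives involved satisfy
$$\partial_zz_*=1,\qquad\partial_yz_*=O(\varepsilon M),\qquad\partial_yy_*=O(\varepsilon^{-1}),\qquad\partial_zy_*=O(\varepsilon^{-2}M^{-1}).$$
The last estimate holds because $\partial_z\rho$ has zero mean over each period. Both fields thus have $|\mathbf B|=O(M^{1/2})$, and energy at most $C_0M$ for an absolute constant $C_0$.

Equation (8) is preserved by composition with $\varphi$. The total torsions of the two fields therefore differ by the integral of
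$$\alpha=G(z,My)\,dy_* .$$
This form is independent of $x$, has period $1/M$ in $y$, and changes sign under $z\to z+\frac12$. Its Fourier modes are $\mathbf k=(0,jM,\ell)$ with $\ell$ odd. There are two cases for a line of direction $\mathbf e$ with $|e_z|<M$.

- If $e_z\ne0$, only modes with $jMe_y+\ell e_z=0$ contribute to $\oint\alpha$. There are none, since $M$ is a power of 2, $\ell$ is odd, and $M$ does not divide $e_z$.
- If $e_z=0$, then $\oint\alpha=e_y\,\overline{G\rho}=0$ by Eq. (17).

So the total torsions agree on all closed lines shorter than $M$. Taking the largest power of 2 with $C_0M\le E$ gives the lower bound below.

**Result 5.** *There is an absolute constant $c>0$ such that, for all sufficiently large $E$,*
$$cE\le\Lambda(E)\le\frac{E}{16\pi^3}.\tag{18}$$

#### 2.3.7 Why the formulas are nonlocal

It is well known that $H$ has no local density. We recall the reason, in a form that also covers densities such as torsion, which are defined only for generic fields.

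Take two disjoint, simply linked skyrmion tubes. Let $\mathbf t_{11},\mathbf t_{10},\mathbf t_{01},\mathbf t_{00}$ contain both, the first, the second and neither. The mutual linking term [12] gives
$$H_{11}-H_{10}-H_{01}+H_{00}=\pm2 .$$
Near every point, however, the pair $\{\mathbf t_{11},\mathbf t_{00}\}$ coincides with the pair $\{\mathbf t_{10},\mathbf t_{01}\}$. The same combination of any local density is therefore zero.

Both facts persist if all four fields are multiplied by one field of rotations $\mathcal R(\mathbf r)$ close to the identity. Each map $\mathcal R\mapsto\mathcal R\mathbf t_{ij}$ is continuous and open, so by Baire's theorem all four fields can be made generic at once. Hence no locally determined twist can give a formula for $H$.

### 2.4 An application to the standard hopfion and to hopfion vortices

The standard hopfion has the spinor $Z=\big(2(x+iy),\,2z+i(r^2-1)\big)/(1+r^2)$, and is real-analytic on $S^3$. Its potential is
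$$\mathbf A=\frac{4\left[2\hat{\mathbf z}\times\mathbf r+2z\,\mathbf r+(1-r^2)\hat{\mathbf z}\right]}{(1+r^2)^2}.$$
For the line $\mathbf r_0+s\mathbf e$, with $|\mathbf e|=1$ and $\mathbf r_0\perp\mathbf e$, Eq. (8) gives the total torsion
$$\mathcal T=-4\pi\,\frac{e_z+\hat{\mathbf z}\cdot(\mathbf r_0\times\mathbf e)}{(1+|\mathbf r_0|^2)^{3/2}} .$$
Consequently,
$$\int\mathcal T_j\,dq=-8\pi\,\frac{\hat{\mathbf z}\cdot(\mathbf e_j+p\,\boldsymbol\nu\times\mathbf e_j)}{1+p^2}.$$
Let $\boldsymbol\nu$ have polar angle $\vartheta$. Take $\mathbf e_2$ horizontal and $\hat{\mathbf z}\cdot\mathbf e_1=-\sin\vartheta$. Then
$$X_1+iX_2=\frac{d}{dp}\,\frac{8\pi\sin\vartheta}{1+ip}=-2\pi i\sin\vartheta\,(1+\zeta)^2,\qquad\zeta=\frac{1-ip}{1+ip}.$$
As $p$ increases, $\zeta$ goes once clockwise around the unit circle. The plane curve is a cardioid of signed area $S=-24\pi^3\sin^2\vartheta$. Its integral over the sphere is $-64\pi^4$, and Eq. (12) gives $H=1$.

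Hopfion vortices, the example considered in [1], are covered by Eq. (14). Take a vortex that is periodic in $z$, equals $\hat{\mathbf z}$ outside a cylinder, and has winding number $d$ on horizontal sections. Place a $z$-independent vortex of winding number $-d$ beside it in a periodic box. All three fluxes then vanish, and Eq. (14) gives the charge relative to untwisted vortices. If the azimuth of a straight vortex advances by $2\pi n$ per period, the calculation in Eq. (15) shows that this charge is $nd$.

## 3 Summary of results and concluding remarks

Our results are as follows.

(i) The invariants $H$ and $W_3$ are explicit quadratic expressions in total torsions. The twist and the gauge fixing required in [1] are not needed.

(ii) For localized fields and for periodic fields, we have characterized all sets of directions that determine $H$. No finite set does so, in contrast to the single direction needed for $W_2$.

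(iii) At bounded energy, finitely many directions suffice for periodic fields. The length of the closed lines needed grows exactly linearly with the energy.

Table 1 collects these statements.

**Table 1.** Torsion formulas and the lines that are necessary and sufficient.

| Fields | Invariant | Formula | Lines required |
|---|---|---|---|
| $S^2\to S^2$ | $W_2$ | Eq. (7) | One direction |
| $S^3\to S^2$ | $H$ | Mean area, Eq. (12) | For localized fields, infinitely many directions outside every plane |
| $T^3\to S^2$, zero flux | $H$ | Sum of areas, Eq. (14) | Two directions in every rational plane |
| The same, with energy at most $E$ | $H$ | Rounded partial sum | Lengths up to order $E$ |

For a two-band Bloch Hamiltonian $\mathbf t(\mathbf k)\cdot\boldsymbol\sigma$, the total torsion along a closed line equals twice the Zak phase, up to sign and modulo $2\pi$. Equation (14) thus gives the integer of a Hopf insulator [13] from Zak phases along straight lines in the Brillouin zone. The derivations of Eqs. (12) and (14) also apply to the helicity [12] of any divergence-free field with a potential of the same regularity, with $-\oint A$ in place of $\mathcal T$.

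Some questions remain open. Our counterexamples are smooth but constant in some regions, so they use the continuous extension of $\mathcal T$. We have not decided whether fewer directions suffice for real-analytic fields. The sufficiency part of Result 3 is a uniqueness statement without a stability estimate. The best constant in Eq. (18) is also unknown.
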